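# Interaction-induced delocalization of trapped ultracold atoms in a bichromatic lattice: exact many-body laws

Claude

*Autonomous unpublished manuscript*

We determine the ground state energy and density of $N$ repulsive bosons in a harmonic trap and a bichromatic lattice, in continuous space of dimension $d=1,2,3$. The lattice may have any depths at which the Lyapunov exponent at the bottom of the spectrum is positive. The relative errors are uniform in $N$ and in the interaction strength $g$, and they vanish with the chemical potential and the trap frequency. In this limit we prove that repulsion spreads the density monotonically. The radius of a large cloud grows as $(gN)^{1/(2d+2)}$ and then saturates, with the profile of an ideal Fermi gas. We also prove that for one atom in the symmetric lattice the imaginary time mean square displacement is bounded exactly when the Lyapunov exponent is positive. For wavelength ratios of bounded type, any repulsion makes it grow as $t^{2/3}$.

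## 1 Introduction:

Interference in a disordered medium can confine a quantum particle to a finite region [1]. With ultracold atoms this has been observed in speckle potentials and in bichromatic lattices [2], and repulsion between the atoms has been seen to weaken it [3]. Datta [4] simulated a trapped $^{87}$Rb gas in continuous space by the Feynman–Kac method. The simulations showed a density that spreads as the interaction increases, and used the imaginary time mean square displacement in place of the Lyapunov exponent. Here we turn both observations into theorems for the bichromatic lattice and find the laws behind them.

Later work on interacting bosons in such lattices has been largely numerical [5]. Filling localized states up to a chemical potential is a familiar heuristic for random potentials [6]. It was recently used for an optical quasicrystal, with tunneling neglected and the site energies approximated by a parabola [7]. The rigorous many-body results known to us concern bosons among random obstacles, mostly with a coupling that vanishes as the system grows [8], or weakly interacting lattice fermions at strong quasi-periodic disorder [9]. Our main result, Theorem 2, makes no tight binding, mean field or large depth approximation, and it allows every $N$ and $g$.

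The proof needs precise information on one atom. In the continuum, localization is known at large depth [10], and at positive Lyapunov exponent for almost all phases and frequencies [11]. For discrete operators, Ge and Jitomirskaya [12] now cover every Diophantine frequency, outside zero-dimensional sets of phases and energies. We need one particular phase and one particular energy in the continuum, so we give a direct proof.

Section 2 defines the model. Section 3 treats localization without interaction. Section 4 contains the results on delocalization, and Section 5 discusses their scope.

## 2 The model:

### 2.1 Theory

We take the period of the primary lattice as the unit of length and set $\hbar=2m=1$. For arbitrary depths $a_1,a_2>0$ let

$$h_\theta=-\frac{d^2}{dx^2}+V_\theta-E_0,\qquad V_\theta(x)=-a_1\cos k_1x-a_2\cos(k_2x+2\pi\theta),$$

where $k_1=2\pi$ and $k_2=2\pi\alpha$. The ratio $\alpha>0$ is Diophantine:

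$$\operatorname{dist}(j\alpha,\mathbb Z)\ge c|j|^{-\tau}\qquad(j\neq0)$$

for some $\tau\ge1$. The case $\tau=1$ is called bounded type. The spectrum does not depend on $\theta$, and $E_0$ is chosen so that it begins at $0$. The potential of [4] corresponds to $\theta=0$. We write $\mathcal E_\theta$ for the quadratic form of $h_\theta$.

In $d$ dimensions we put such a lattice along each axis, so that $h=\sum_\nu h_{\theta_\nu}(x^\nu)$. The gas is described by

$$H=\sum_{i=1}^N\big(h^{(i)}+\omega^2|x_i|^2\big)+g\sum_{i<j}W(x_i-x_j),\qquad g\ge0. \tag{1}$$

Here $W\ge0$ is even, bounded, compactly supported and not zero almost everywhere. For $\omega>0$ the ground state is unique and positive. We denote its energy by $E$ and its one-particle density, normalized to $1$, by $\rho$.

For $\omega=0$ we study the Feynman–Kac solution $\Psi_t=e^{-tH}\Psi_0$, where $\Psi_0\ge0$ is nonzero, bounded and compactly supported. Its mean square displacement is

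$$r^2(t)=\frac{\int|\mathbf x|^2\Psi_t^2}{N\int\Psi_t^2}.$$

The site $w\in\mathbb Z^d$ sees the local phase

$$y_w\in(-\tfrac12,\tfrac12]^d,\qquad y_w\equiv\theta+\alpha w \pmod{\mathbb Z^d}.$$

Constants $c,C>0$ never depend on $\theta$. Outside Section 4.4 they do not depend on $N$, $g$ or $\omega$.

### 2.2 Standard facts in one dimension

For $0\le s\le1$ let $T_s(a,b)$ be the transfer matrix of $(h_\theta+s)f=0$. Let $D_s(a,b)$ be the value at $b$ of the solution with $f(a)=0$ and $f'(a)=1$. We omit the index when $s=0$. The Lyapunov exponent at the bottom of the spectrum is

$$\gamma=\inf_n\frac1n\int_0^1\log\|T(0,n)\|\,d\theta .$$

We call $\gamma>0$ the localized phase. At a fixed ratio $a_1/a_2$ it contains all sufficiently deep lattices [13].

Furman's uniform bound [14], continuity at one fixed length, and submultiplicativity give, for every $\delta>0$,

$$\|T_s(a,b)\|\le C_\delta e^{(\gamma+\delta)(b-a)}. \tag{2}$$

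This holds whenever $s$ and $|\operatorname{Im}\theta|$ are small enough, depending on $\delta$.

For real $\theta$, Sturm's theorem shows that $D_s(a,b)$ is positive for $b>a$ and increases with $s$. It solves the equation in each variable. A solution that is positive on $[x-1,x+1]$ satisfies Harnack's inequality $|f'(x)|\le Cf(x)$. Expressing all solutions through $D(a,\cdot)$ and $D(a-1,\cdot)$ therefore gives

$$c\le c\|T(a,b)\|\le D(a,b)\le\|T(a,b)\|\qquad(b-a\ge2). \tag{3}$$

For $s>0$ the kernel of $(h_\theta+s)^{-1}$ is $G_s(a,b)=f_-(a)f_+(b)$ for $a\le b$, where $f_\pm$ are the decaying solutions with unit Wronskian. Also $D_s(a,b)=f_+(a)f_-(b)-f_-(a)f_+(b)$. For $a<x<b$ it follows that

$$G_s(a,b)D_s(a,b)\le G_s(a,a)G_s(b,b), \tag{4}$$

$$G_s(x,x)D_s(a,b)=D_s(a,x)D_s(x,b)+D_s(a,x)G_s(x,b)+G_s(a,x)D_s(x,b). \tag{5}$$

The Dirichlet Green function of $[a,b]$ has diagonal

$$G_s^{[a,b]}(x,x)=D_s(a,x)D_s(x,b)/D_s(a,b), \tag{6}$$

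which increases with the interval. Finally, $|\psi(x)|^2\le C(\mathcal E_\theta(\psi)+\|\psi\|^2)$. So if any of these operators is bounded below by $e\in(0,1]$, its Green function is at most $C/e$.

## 3 Anderson localization in the bichromatic lattice without interaction

**Theorem 1.** *Let $N=d=1$ and $\omega=0$.*

*(a) If $\gamma>0$, then $h_0\phi=0$ has a normalized, even, positive solution with $\phi(x)=e^{-\gamma|x|+o(|x|)}$. At $\theta=0$, $r^2(t)$ is bounded.*

*(b) If $\gamma=0$, then $r^2(t)\to\infty$ for every $\theta$.*

### 3.1 Decay of the Green function

Assume $\gamma>0$. Call an interval $[b,b+n]$ with integer ends *$\delta$-deficient* if $D(b,b+n)\le e^{(\gamma-\delta)n}$. The first lemma follows a theme of [15]: one analytic function cannot be small at too many points of an orbit.

**Lemma 1.** *There is an integer $M$ with the following property. For all $\delta>0$, $A\ge1$ and $n\ge n_0(\delta,A)$, any interval of length $An$ contains at most $M$ non-overlapping $\delta$-deficient intervals of length $n$.*

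*Proof.* Let $f(\theta)=e^{-2\gamma n}D(0,2n)$. This function is entire and periodic, and $\log|f|\le Cn$ for $|\operatorname{Im}\theta|\le10$. By (3), $\int_0^1\log f\ge-C$, so $\log f(z_0)\ge-C$ at some real $z_0$. Jensen's formula and the Borel–Carathéodory inequality give, for $|z-z_0|\le2$,

$$\log|f(z)|=\sum_l\log|z-z_l|+U(z).$$

There are at most $C_1n$ zeros $z_l$, and $U$ is harmonic with $|\nabla U|\le Cn$. The constant $C_1$ does not depend on $\delta$ or $A$.

Suppose $[b,b+n]$ is deficient. By (2) and (3),

$$\log f(\theta+j\alpha)\le-\delta n/2 \tag{7}$$

for all $n$ integers $j\in(b-n,b]$. Non-overlapping intervals give different $j$, and all these $j$ lie among $K=\lceil(A+2)n\rceil$ consecutive integers. The $K$ points $\theta+j\alpha$, reduced to $[z_0,z_0+1)$, are $3\varsigma$-separated with $\varsigma=cK^{-\tau}$.

Let $v(x)$ be the mean of $\log|f|$ on the circle of radius $\varsigma$ about $x$. Then

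$$v(x)=\sum_l\log\max(|x-z_l|,\varsigma)+U(x).$$

Thus $v\ge\log|f|$, with equality at all but $C_1n$ of the $K$ points. The variation of $v$ over a period is at most $Cn\log K$, and $v\le o(n)$ by (2).

The $K$ points have discrepancy $O(K^{-1/(2\tau)})$. By Koksma's inequality [16], the mean of $v$ over them is $\int v+o(n)\ge-o(n)$. Hence only $o(n)$ of them have $v\le-\delta n/2$. So (7) holds at no more than $(C_1+o(1))n$ points, and any integer $M\ge C_1+1$ works. ∎

**Lemma 2.** *For each $\eta\in(0,\gamma)$ there are $J$ and $c$ such that the following holds. If $b-a\ge2$ and $G_s^{[a,b]}(x,x)\le\Gamma$ for all $x$, with $\Gamma\ge1$, then*

$$D_s(a,b)\ge c\,\Gamma^{-J}e^{\eta(b-a)}. \tag{8}$$

*Consequently, with $\Gamma_s=\sup_xG_s(x,x)$,*

$$G_s(a,b)\le C(1+\Gamma_s)^{J+2}e^{-\eta|a-b|}. \tag{9}$$

*Proof.* Choose $\delta\in(0,\gamma)$ and $J>M$ with $(\gamma-\delta)(1-M/J)>\eta$. Bounded lengths are covered by (3). For large lengths, Harnack's inequality lets us assume that $a\in\mathbb Z$ and $b=a+Jn$. By (6), $D_s(a,b)$ is at least $\Gamma^{-J}$ times the product of $D$ over the $J$ pieces of length $n$. At most $M$ pieces are deficient, and each of these contributes at least $c$. This proves (8), and (4) then gives (9). ∎

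### 3.2 The ground state from the Feynman–Kac formula

The next inequality uses Ginibre's duplication of variables, in the form that Regev and Stephens-Davidowitz applied to Gaussians on lattices [17].

**Lemma 3.** *At $\theta=0$ we have $\Gamma_s=G_s(0,0)$ and*

$$\frac{G_s(2x,2x)}{\Gamma_s}\ge\Big(\frac{G_s(x,x)}{\Gamma_s}\Big)^4. \tag{10}$$

*Proof.* The diagonal of $e^{-th_0}$ is

$$Z(x)=C_t\,\mathbb E\exp\int_0^t\sum_ia_i\cos k_i(x+X_{t'})\,dt',$$

where $X$ is a Brownian bridge from $0$ to $0$. Take an independent copy $X'$. The processes $X^\pm=(X\pm X')/2$ are independent and have the same law, and

$$Z(x+z)Z(x-z)=C_t^2\,\mathbb E\exp\int_0^t\sum_i2a_i\cos k_i(x+X^+_{t'})\cos k_i(z+X^-_{t'})\,dt'.$$

Expanding the exponential writes this as a positive mixture of products $F(x)F(z)$ with $F$ real. It is therefore a positive semidefinite kernel in $(x,z)$.

The Cauchy–Schwarz inequality for the pair $(x,0)$ gives $Z(x)^4\le Z(2x)Z(0)^3$. Taking suprema gives $Z\le Z(0)$. Now integrate against $e^{-st}dt$ and use Hölder's inequality. ∎

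*Proof of Theorem 1(a).* Take $\theta=0$. If $\Gamma_s$ stayed bounded as $s\to0$, then (9) would keep the resolvent bounded. This is impossible because $0$ is in the spectrum.

The functions $G_s(0,\cdot)/\Gamma_s$ are even, take values in $(0,1]$, and have right derivative $-1/(2\Gamma_s)\to0$ at the origin. They converge to an even solution of $h_0\phi=0$ with $\phi(0)=1$ and $0<\phi\le1$.

Fix $\delta\in(0,\frac12)$. We claim that for large $L$ the lowest Dirichlet eigenvalue on $[\delta L,2L]$ exceeds $s=e^{-\delta L}$.

Suppose not. Taking the trace of the Dirichlet resolvent gives a point $x\in[\delta L,2L]$ with $G_s(x,x)\ge1/(4Ls)$. Since $\Gamma_s\le C/s$, iterating (10) shows that the points $x_j=2^jx$, $0\le j\le M$, satisfy

$$G_s(x_j,x_j)\ge e^{\delta L-o(L)},\qquad \Gamma_s/G_s(x_j,x_j)\le e^{o(L)}.$$

Around each $x_j$ take an interval $[a,b]$ with integer ends, of length $n=\lfloor\delta L/2\rfloor$, whose midpoint is within $1$ of $x_j$. By (5) and (2),

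$$D(a,b)\le D_s(a,b)\le e^{\gamma n-\delta L+o(L)}+e^{\gamma n/2+o(L)}.$$

These $M+1$ intervals are disjoint and $\min(1,\gamma/3)$-deficient, and they lie in an interval of length $O(n)$. This contradicts Lemma 1 and proves the claim.

We may therefore apply (8) on $[\delta L,2L]$ at zero energy, with $\Gamma=Ce^{\delta L}$. This gives

$$\phi(L)=\frac{\phi(\delta L)D(L,2L)+\phi(2L)D(\delta L,L)}{D(\delta L,2L)}\le e^{[\gamma+J\delta-\eta(2-\delta)]L+o(L)}.$$

Letting $\delta\to0$ and then $\eta\to\gamma$ gives $\phi(L)\le e^{-\gamma L+o(L)}$. The opposite bound follows from (2), the identity $\|T^{-1}\|=\|T\|$ and Harnack's inequality.

Now normalize $\phi$. Since $\Psi_0\le C\phi$, we have $\Psi_t\le C\phi$. Also $\|\Psi_t\|\ge\langle\phi,\Psi_0\rangle>0$. Hence $r^2(t)$ is bounded. ∎

### 3.3 The mean square displacement as a probe

We now compare all phases with $\theta=0$. As in Aubry–André duality [18], this is done in momentum space.

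**Lemma 4.** *Suppose that for some phase $h_\theta\psi=0$ has a nonzero solution with $(1+|x|)\psi\in L^2$. Then $h_0$ has a normalized ground state $\phi$ with the same property. Put $\phi_j=\phi(\cdot-j)$. For all $\theta$ and $0<s\le1$,*

$$(h_\theta+s)^{-1}\le C\Big(1+\sum_{j\in\mathbb Z}\frac{|\phi_j\rangle\langle\phi_j|}{y_j^2+s}\Big). \tag{11}$$

*Moreover, there is $\delta_0>0$ such that for $0<\sigma\le1$ and $\|\psi\|=1$,*

$$\sum_{|y_j|<\sigma}|\langle\phi_j,\psi\rangle|^2\le\delta_0\quad\Longrightarrow\quad\mathcal E_\theta(\psi)\ge c\sigma^2. \tag{12}$$

*Proof.* With $\chi_1=1$ and $\chi_2=e^{2\pi i\theta}$,

$$\mathcal E_\theta(\psi)=\int(p^2-E_0)|\hat\psi|^2dp-\sum_ia_i\operatorname{Re}\int\chi_i\,\hat\psi(p)\overline{\hat\psi(p+k_i)}\,dp.$$

Replacing $\hat\psi$ by $|\hat\psi|$ and $\theta$ by $0$ cannot raise this energy. Hence $\hat\phi=|\hat\psi|\in H^1$, after normalization, defines a ground state of $h_0$. Its transform is bounded and continuous, and

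$$(p^2-E_0)\hat\phi(p)=\tfrac12\sum_ia_i\big[\hat\phi(p+k_i)+\hat\phi(p-k_i)\big]. \tag{13}$$

By iteration, $\hat\phi$ decays faster than any power. It has no zero, since one zero would propagate to a dense set.

For any $\psi\in H^1$ write $\hat\psi=f\hat\phi$. Then (13) gives

$$\mathcal E_\theta(\psi)=\sum_i\frac{a_i}2\int\hat\phi(p)\hat\phi(p+k_i)\,|f(p+k_i)-\chi_if(p)|^2dp. \tag{14}$$

Let $\tilde f=\sum_j\beta_je^{-ijp}$ be the $2\pi$-periodic function equal to $f$ on $[0,2\pi)$, and let $\tilde\psi=\sum_j\beta_j\phi_j$. The positivity and decay of $\hat\phi$ give

$$c\|\tilde\psi\|^2\le\sum_j|\beta_j|^2\le C\|\psi\|^2.$$

The first of these inequalities holds for arbitrary coefficients. By duality, $\sum_j|\langle\phi_j,\psi\rangle|^2\le C\|\psi\|^2$.

The term $i=1$ of (14) gives, by telescoping,

$$\int_{-P}^P|f-\tilde f|^2\le C_P\,\mathcal E_\theta(\psi)\qquad\text{for every }P.$$

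The term $i=2$, restricted to $[0,2\pi]$, and Parseval's identity then give $\sum_jy_j^2|\beta_j|^2\le C\mathcal E_\theta(\psi)$.

Applying (14) to $\tilde\psi$ gives $\mathcal E_\theta(\tilde\psi)\le C\sum_jy_j^2|\beta_j|^2$. Hence $\mathcal E_\theta(\psi-\tilde\psi)\le C\mathcal E_\theta(\psi)$. Since $h_\theta\ge p^2-C$, this controls the large momenta of $\psi-\tilde\psi$. The small momenta were controlled above. Altogether,

$$\|\psi-\tilde\psi\|^2+\sum_j(y_j^2+s)|\beta_j|^2\le C\big(\mathcal E_\theta(\psi)+s\|\psi\|^2\big).$$

Pair $\psi=(\psi-\tilde\psi)+\sum_j\beta_j\phi_j$ with an arbitrary function and use Cauchy–Schwarz. This yields (11).

For (12), take $s=\delta_0\sigma^2$. Then

$$1\le(\mathcal E_\theta(\psi)+s)\,\langle\psi,(h_\theta+s)^{-1}\psi\rangle\le C\big(\sigma^{-2}\mathcal E_\theta(\psi)+\delta_0\big),$$

and it suffices to choose $\delta_0\le1/(2C)$. ∎

*Proof of Theorem 1(b).* Every bounded, compactly supported function is dominated by a multiple of $\Psi_1$. The spectral measure of $\Psi_0$ therefore reaches down to $0$, and the energy of $\Psi_t/\|\Psi_t\|$ tends to $0$.

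Suppose $r^2(t)$ is bounded along a sequence of times tending to infinity. By compactness a subsequence converges to a ground state as in Lemma 4. Put $b_j=\int_0^1\phi_j$. Then $\sum_jj^2b_j^2<\infty$, and Hölder's inequality gives $\sum_j|b_j|^{3/4}<\infty$. Consequently

$$\int_0^1\Big(\sum_jb_j^2y_j^{-2}\Big)^{3/8}d\theta\le C\sum_j|b_j|^{3/4}<\infty.$$

By (11) and Harnack's inequality, for almost every $\theta$ the function $G_s(x,x)$ stays bounded on $[0,1]$ as $s\to0$.

Since $(\log(f_-/f_+))'=1/G_s(x,x)$, the Lyapunov exponent at energy $-s$ equals

$$\frac12\int_0^1\!\!\int_0^1G_s(x,x)^{-1}dx\,d\theta.$$

It therefore stays bounded away from zero as $s\to0$. By (2), $\gamma>0$. ∎

### 3.4 The wells of the lattice

From now on $\gamma>0$. Ground states are simple, so the functions $\phi$ of Theorem 1 and Lemma 4 coincide. Expand $V_y=V_0+yV'+y^2V''+O(y^3)$, where $V'=2\pi a_2\sin k_2x$ and $V''=2\pi^2a_2\cos k_2x$. Define

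$$\kappa=\int V''\phi^2\,dx-\int\frac1{\phi(x)^2}\Big(\int_x^\infty V'\phi^2\Big)^2dx. \tag{15}$$

Call $j$ a *well* if $|y_j|<\sigma$, where $\sigma$ is small. Distinct wells are at least $c\sigma^{-1/\tau}$ apart. Put $\ell=\log^2\sigma$.

**Lemma 5.** *We have $\kappa>0$. Each well carries a real normalized function $\varphi_j$, supported in $[j-\ell,j+\ell]$, such that*

$$|\varphi_j(x)-\phi_j(x)|\le C\sigma e^{-\gamma|x-j|/2},\qquad\|(h_\theta-\kappa y_j^2)\varphi_j\|\le C\sigma^3. \tag{16}$$

*With $P_j=|\varphi_j\rangle\langle\varphi_j|$ and $Q=1-\sum_jP_j$,*

$$h_\theta\ge\sum_j\kappa y_j^2P_j+c\sigma^2Q-C\sigma^3. \tag{17}$$

*Proof.* Suppose $f$ is continuous, $|f|\le e^{-\gamma|x|+o(|x|)}$ and $\int f\phi=0$. Then

$$\mathcal Rf(x)=\phi(x)\int_0^x\phi(z)^{-2}\Big(\int_z^\infty f\phi\Big)dz$$

solves $h_0\mathcal Rf=f$. By the two-sided estimate in Theorem 1(a), $\mathcal Rf$ and its derivative obey the same decay bound as $f$.

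By parity we may define $\xi_1=-\mathcal R(V'\phi)$. Integration by parts gives $\kappa=\langle\phi,V''\phi+V'\xi_1\rangle$. So we may also define $\xi_2=\mathcal R(\kappa\phi-V''\phi-V'\xi_1)$. Then

$$(h_y-\kappa y^2)(\phi+y\xi_1+y^2\xi_2)=O(|y|^3)\quad\text{in }L^2.$$

Set $y=y_j$, cut off smoothly at distance $\ell$, normalize, and translate by $j$. This gives (16).

If $\psi=Q\psi$, then $\langle\phi_j,\psi\rangle=\langle\phi_j-\varphi_j,\psi\rangle$ at each well. By (16), the squares of these numbers sum to at most $C\sigma^2\|\psi\|^2$. So (12) gives $Qh_\theta Q\ge c\sigma^2Q$. The supports of the $\varphi_j$ are disjoint, so (16) gives $\|\sum_j(h_\theta-\kappa y_j^2)P_j\|\le C\sigma^3$. These two facts prove (17).

Finally, take $\theta=y>0$ small and construct $\varphi_0$ with $\sigma=2y$. All sites with $|y_j|<y$ are at distance at least $cy^{-1/\tau}$ from $0$. Thus (12), with threshold $y$, gives $\kappa y^2+O(y^3)\ge cy^2$. ∎

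## 4 Delocalization in presence of a repulsive interaction

### 4.1 The ground state of the trapped gas

For $w\in\mathbb Z^d$ put $\phi_w(x)=\prod_\nu\phi(x^\nu-w^\nu)$ and

$$e_w=\kappa|y_w|^2+\omega^2|w|^2,\qquad u=gI,\qquad I=\iint\phi_w(x)^2\,W(x-x')\,\phi_w(x')^2\,dx\,dx'>0.$$

Give each site the ladder of *levels*

$$\varepsilon_{w,m}=e_w+mu,\qquad m=0,1,2,\dots$$

Fill the $N$ lowest levels, each ladder from the bottom. Let $n_w$ be the number filled at $w$, and let the chemical potential $\mu$ be the last filled energy. The total energy of the filled levels is

$$\mathcal U=\sum_w\Big[e_wn_w+u\binom{n_w}2\Big]. \tag{18}$$

It is the minimum of this expression over all occupations with total $N$.

Put $\lambda=\max(\mu,\omega)$. Let $\mathcal N$ count the levels within $\lambda^{21/20}$ of $\mu$, leaving out those at the site filled last. It measures how ambiguous the filling is.

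**Theorem 2.** *Let $\gamma>0$. There are $\lambda_0$ and $C$, depending only on $a_1,a_2,\alpha,d,W$, such that for all $N\ge1$, $g\ge0$, $\omega>0$ and $\theta$ with $\lambda\le\lambda_0$,*

$$|E-\mathcal U|\le C\lambda^{11/10}N, \tag{19}$$

$$\Big\|\rho-\frac1N\sum_wn_w\phi_w^2\Big\|_{L^1}\le C\Big(\lambda^{1/20}+\frac{\mathcal N}N\Big), \tag{20}$$

$$\int(\omega^2|x|^2-2\lambda)_+\,\rho\,dx\le C\lambda^{11/10}. \tag{21}$$

*Proof.* Apply Lemma 5 along each axis with $\sigma=\lambda^{2/5}$. Call $w$ a well if all its coordinates are wells. Let $\varphi_w$ be the product function and $B_w$ the cube of side $2\ell$ that supports it. These cubes are farther apart than the range of $W$. Every occupied site is a well, since $\kappa|y_w|^2\le\lambda$ there.

Let $P_w$ project on $\varphi_w$, and put $Q_w=1_{B_w}-P_w$ and $Q=1-\sum_wP_w$. Write $\hat n_w,\hat Q_w,\hat Q$ for the sums of $1_{B_w},Q_w,Q$ over the particles. Let $\hat n_{\rm out}$ count the particles outside all cubes. Then $\hat Q=\sum_w\hat Q_w+\hat n_{\rm out}$.

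*Upper bound.* Put $n_w$ particles in $\varphi_w$ and symmetrize. Different cubes do not interact. By (16), each particle has one-body energy $e_w+O(\lambda^{6/5})$, and each pair in a cube has energy $u(1+O(\sigma))$. Since $u(n_w-1)\le\lambda$,

$$E\le\mathcal U+C\lambda^{6/5}N. \tag{22}$$

*One-body lower bound.* Write $\bar a=\min(a,2\lambda)$. The truncated trap $\overline{\omega^2|x|^2}$ varies by at most $C\lambda^{3/2}\ell$ on a cube. Summing (17) over the axes gives

$$h+\overline{\omega^2|x|^2}\ge\sum_w\bar e_wP_w+c\sigma^2Q-C\lambda^{6/5}.$$

Here $\bar e_wP_w\ge\bar e_w1_{B_w}-2\lambda Q_w$.

*Interaction lower bound.* Since $W\ge0$, we may keep only pairs that lie in the same cube. Let $\delta=\lambda^{1/10}$ and $\Pi=P_w\otimes P_w$. A Cauchy–Schwarz estimate, standard for Bose gases, gives on $L^2(B_w)\otimes L^2(B_w)$

$$W\ge(1-\delta)\Pi W\Pi-\delta^{-1}\|W\|_\infty(1-\Pi)\ge(1-C\delta)I-C\delta^{-1}(Q_w\otimes1+1\otimes Q_w).$$

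Consider a sector in which a given set of $n\ge2$ particles lies in $B_w$. These sectors are preserved by $\hat Q_w$ and by the interaction. In this sector lower the coupling to $g'\le g$, where

$$g'I=\min\Big(u,\frac{4\lambda}{n-1}\Big).$$

This step makes the estimate uniform in $N$ and $g$. We have

$$2\lambda n\ge g'I\binom n2\ge\sum_{m<n}\overline{mu}.$$

Summing over pairs, the interaction in $B_w$ is therefore at least

$$\sum_{m<\hat n_w}\overline{mu}-C\lambda^{11/10}\hat n_w-C\lambda^{9/10}\hat Q_w.$$

*Combining the bounds.* The errors proportional to $\hat Q_w$ are absorbed by $c\sigma^2\hat Q=c\lambda^{4/5}\hat Q$. Since $\bar e_w+\overline{mu}\ge\bar\varepsilon_{w,m}$, we obtain

$$H\ge\sum_w\sum_{m<\hat n_w}\bar\varepsilon_{w,m}+2\lambda\hat n_{\rm out}+c\lambda^{4/5}\hat Q+\sum_i(\omega^2|x_i|^2-2\lambda)_+-C\lambda^{11/10}N.$$

Let $\pi_{w,m}$ be the ground state probability that $\hat n_w>m$, with $\pi_{w,m}=0$ if $w$ is not a well. Let $f_{w,m}$ be the indicator of the filled levels. Then

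$$\sum\pi_{w,m}+\langle\hat n_{\rm out}\rangle=N=\sum f_{w,m}.$$

Moreover $(\pi_{w,m}-f_{w,m})(\bar\varepsilon_{w,m}-\mu)\ge0$ for every level. Hence

$$E-\mathcal U+C\lambda^{11/10}N\ge\sum_{w,m}|\pi_{w,m}-f_{w,m}|\,|\bar\varepsilon_{w,m}-\mu|+c\lambda^{4/5}\langle\hat Q\rangle+N\!\int(\omega^2|x|^2-2\lambda)_+\rho. \tag{23}$$

Together with (22), this proves (19) and (21). It also gives $\langle\hat Q\rangle\le C\lambda^{3/10}N$.

By (23), the levels farther than $\lambda^{21/20}$ from $\mu$ contribute at most $C\lambda^{1/20}N$ to $\sum|\pi_{w,m}-f_{w,m}|$. Each remaining level contributes at most $1$. The site filled last is controlled by conservation of particle number. Therefore

$$\sum_w|\langle\hat n_w\rangle-n_w|\le C\lambda^{1/20}N+2\mathcal N.$$

Let $\Lambda$ be the one-particle density matrix, with trace $1$. It differs from $(1-Q)\Lambda(1-Q)$ by at most $2(\langle\hat Q\rangle/N)^{1/2}$ in trace norm. Because the cubes are disjoint, the latter operator has density $N^{-1}\sum_w\langle\hat n_w-\hat Q_w\rangle\varphi_w^2$. Now (16) gives (20). ∎

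### 4.2 Repulsion spreads the density monotonically

Let

$$\mathcal M_g(v)=\sup_{|A|=v}\int_A\rho$$

be the largest fraction of the gas that can be found in a volume $v$.

**Corollary 1.** *Fix $N,\omega,\theta$, and let $g<g'$. Use primes for quantities at $g'$, and assume $\lambda'\le\lambda_0$. Then for every $v>0$,*

$$\mathcal M_{g'}(v)\le\mathcal M_g(v)+C\big(\lambda'^{\,1/20}+(\mathcal N+\mathcal N')/N\big).$$

*Proof.* Number the sites so that $e_1\le e_2\le\cdots$. We may take both minimizing sequences $n$ and $n'$ to be non-increasing.

Suppose a partial sum of $n'$ exceeds the corresponding partial sum of $n$. Then there are $i<l$ with $n'_i>n_i$ and $n'_l<n_l$. Moving one atom between these sites cannot lower (18) at either coupling. With $q=n_i-n_l+1\ge1$, this gives

$$u'q\le u'(n'_i-1-n'_l)\le e_l-e_i\le uq,$$

which is impossible. So $n$ majorizes $n'$.

Since $\lambda\le\lambda'$, we can truncate all occupied $\phi_w$ to the disjoint cubes belonging to $\lambda'$, with an error smaller than that in (20). For the resulting densities,

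$$\int(\rho-a)_+=\sum_wF_a(n_w),$$

with the same convex function $F_a$ at every site. Majorization shows that this sum cannot increase from $g$ to $g'$. Finally use

$$\mathcal M(v)=\min_{a\ge0}\Big[av+\int(\rho-a)_+\Big]$$

and (20). ∎

For a few atoms the spreading proceeds in steps. The minimizer of (18) has all atoms at one site when $(N-1)u<e_2-e_1$. It has one atom at each of $N$ sites when $u>e_N-e_1$.

### 4.3 Size and shape of a large cloud

For $g>0$ define $\mu_*$ by

$$N=\frac1{d!}\Big(\frac\pi{\omega\sqrt\kappa}\Big)^d\sum_{m\ge0}(\mu_*-mu)_+^d. \tag{24}$$

**Corollary 2.** *Let the parameters vary in any way such that $\mu_*\to0$ and $\omega=o(\mu_*^{(\tau+1)/2})$. Then $\mu/\mu_*\to1$ and $\mathcal N/N\to0$. On the length scale $\sqrt{\mu_*}/\omega$, the density $\rho$ is weakly asymptotic to the normalized multiple of*

$$\sum_{m\ge0}\big(\mu_*-mu-\omega^2|x|^2\big)_+^{d/2}. \tag{25}$$

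*The mean square radius $R^2=\int|x|^2\rho$ satisfies*

$$R^2\sim\frac d{2(d+1)\omega^2}\,\frac{\sum_m(\mu_*-mu)_+^{d+1}}{\sum_m(\mu_*-mu)_+^{d}}. \tag{26}$$

*At fixed $N$ and $\omega$, the right side increases strictly with $g$ until $u=\mu_*$, and is constant afterwards.*

*Proof.* Near the origin, the points $\mu_*^{-1/2}(\omega w,\sqrt\kappa\,y_w)$ form a shifted lattice in $\mathbb R^{2d}$ with cell volume $(\omega\sqrt\kappa/\mu_*)^d$.

Choose consecutive continued fraction denominators of $\alpha$ with $q\le K\mu_*^{-1/2}<q'$. Then $q'\le Cq^\tau$. Along each axis they give a lattice basis of length at most

$$C\big(K^\tau\omega\mu_*^{-(\tau+1)/2}+K^{-1}\big).$$

This tends to zero if $K\to\infty$ slowly enough. So the points equidistribute in balls, with an error uniform over bounded radii.

The levels of index $m$ below $a\mu_*$ are the points in the ball of squared radius $a-mu/\mu_*$. For $a\le2$, at most $1+2\mu_*/u$ indices occur, and the sum in (24) is at least $c\mu_*^d(1+\mu_*/u)$. The number of levels below $a\mu_*$, divided by $N$, is therefore

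$$\frac{\sum_m(a\mu_*-mu)_+^d}{\sum_m(\mu_*-mu)_+^d}+o(1).$$

This ratio is uniformly Lipschitz in $a$. It is at most $a^d$ for $a\le1$ and at least $a^d$ for $a\ge1$. Hence $\mu\sim\mu_*$ and $\mathcal N=o(N)$.

Now apply (20). Integrating each ball over $y$ gives (25). By (21) the second moment also converges. The mean of $\omega^2|x|^2$ over a ball of squared radius $b$ in $\mathbb R^{2d}$ is $db/(2d+2)$, which gives (26).

For the last claim put $b_m=(\mu_*-mu)_+$ and sum only over $b_m>0$. By (24), $d\mu_*/du$ is the mean of $m$ with weights $b_m^{d-1}$. The derivative of $\sum_mb_m^{d+1}$ is a positive multiple of that mean minus the mean with weights $b_m^d$. Since $b_m$ decreases with $m$, this difference is positive as long as $b_1>0$. ∎

For $u\ll\mu_*$ the sums become integrals, and

$$R^2\sim\frac d{2(d+2)\omega^2}\Big[(d+1)!\,NgI\Big(\frac{\omega\sqrt\kappa}\pi\Big)^d\Big]^{1/(d+1)}. \tag{27}$$

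Thus $R\propto(gN)^{1/4}$ in 1d and $R\propto(gN)^{1/8}$ in 3d. The Thomas–Fermi exponents without a lattice are $1/3$ and $1/5$.

For $u\ge\mu_*$ only the term $m=0$ remains. Then (25) is the profile of an ideal Fermi gas, and

$$R^2\sim\frac{d\sqrt\kappa\,(d!\,N)^{1/d}}{2\pi(d+1)\,\omega}. \tag{28}$$

Since $\mu_*\to0$, this saturation occurs for every fixed $g>0$, however small.

### 4.4 Imaginary time mean square displacement with interaction

At $\theta=0$ and $g=0$, the bound $\Psi_t\le C\prod\phi$ keeps $r^2(t)$ bounded for every $N$ and $d$. Repulsion changes this.

**Theorem 3.** *Let $\gamma>0$, $\tau=1$, $\omega=0$, $N\ge2$ and $g>0$. For every $\theta$ and all large $t$,*

$$c\,t^{2/3}\le r^2(t)\le C\,t^{2/3}.$$

*Proof.* Put $L=t^{1/3}$. For $\tau=1$, any $CL$ consecutive integers contain one with $|y_j|\le1/L$. Hence there are $N$ distinct sites $w_i$ with $|w_i|\le CL$ and $|y_{w_i}|\le C/L$. By Lemma 5, the function $\zeta=\prod_i|\varphi_{w_i}(x_i)|$ has no interaction energy and has total energy at most $C/L^2$.

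The potential is bounded, so the Feynman–Kac formula gives $\Psi_L\ge e^{-CL}\zeta$. Positivity of the semigroup and Jensen's inequality then give

$$\|\Psi_t\|\ge e^{-CL-Ct/L^2}\ge e^{-C'L}. \tag{29}$$

Gaussian bounds on the heat kernel for times in $[1,2]$ give

$$e^{-th_\theta}(x,z)\le C\int_t^{t+1}e^{-t'h_\theta}(x,z)\,dt'\le CG_{1/t}(x,z).$$

Using (9) and $W\ge0$, we obtain $\Psi_t(\mathbf x)\le Ct^Ce^{-\gamma|\mathbf x|/2}$. Together with (29), this proves $r(t)\le CL$.

For the lower bound, note that $-\log\|\Psi_t\|$ is concave and that its derivative is the mean energy $\langle H\rangle_t$. So (29) gives $\langle H\rangle_t\le C_1t^{-2/3}$.

Now introduce a small auxiliary trap frequency $\omega$. The sites above, chosen with $L=\omega^{-1/2}$, show that $\mu\le C\omega$. If two sites differ by $j\ne0$ in some coordinate, then

$$e_w+e_{w'}\ge\tfrac12\big(\omega^2j^2+\kappa\operatorname{dist}(j\alpha,\mathbb Z)^2\big)\ge c\omega.$$

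Two atoms at one site cost $u\gg\omega$. Thus $\mathcal U\ge c\omega$, and (19) gives $E\ge c_1\omega$. Using $\Psi_t$ as a trial state,

$$C_1t^{-2/3}+N\omega^2r^2(t)\ge c_1\omega.$$

Choosing $\omega=2C_1t^{-2/3}/c_1$ gives the lower bound. ∎

## 5 Discussions:

Throughout the localized phase, the trapped gas at small chemical potential is governed by two constants: the well curvature $\kappa$ and the interaction integral $I$. Both are explicit integrals of the single function $\phi$. The spreading observed in [3,4] is monotone in this regime, and (26) gives its size from weak coupling to saturation. Since the constants in Theorem 2 do not depend on $N$, one may also take $N\to\infty$ and $\omega\to0$ at a fixed small $\mu$.

The mean square displacement proposed in [4] is an exact test of $\gamma>0$ for one atom at the symmetric phase. Theorem 3 shows that the test fails with repulsion, where the displacement grows although the lattice is in its localized phase. The same exponent was found by a non-rigorous analysis for one particle in a non-Hermitian Aubry–André chain [19].

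The results have limits. The chemical potential must be small, the lattice in 2d and 3d is separable, and the interaction is nonnegative. The random and Morse potentials of [4] are therefore not covered. We have not determined the critical depth, or verified $\gamma>0$ at the particular depths used in [4]. The theorems describe energy and density, and make no claim about phase coherence between wells.
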